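\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\DF}{\mathcal E}
\newcommand{\uu}{\mathbf u}

\begin{document}

\title{Transience of random walks under low moment conditions on infinite $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finitely generated group $G$ act transitively on an infinite set $X$.
The critical constant for recurrence is the supremum of those $\beta$ for which
some symmetric measure with finite moment of order $\beta$ induces a transient
walk on $X$. Erschler proved in 2005 that it is at least $1/2$. We show that
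this bound is not optimal: the critical constant is always at least $2/3$.
By contrast, $1/2$ is the exact threshold when the measure must be chosen
independently of the action. We also prove that inverted orbits always grow at
least like $n^{2/3}$.
\end{abstract}

\section{Introduction}

Let $G$ be a group generated by a finite symmetric set $S$. Write $|g|$ for the
word-length of $g$ and $B(r)=\{g:|g|\le r\}$. A \emph{$G$-space} is a set $X$
with a transitive left action of $G$ and a base point $o$. A probability
measure $\mu$ on $G$ induces a random walk on $X$, with kernel
$P_\mu(x,y)=\mu(\{g: gx=y\})$. Given a non-decreasing function
$\rho:[0,\infty)\to[1,\infty)$, the $\rho$-moment of $\mu$ is
$\sum_g\rho(|g|)\mu(g)$. The moment of order $\beta$ corresponds to
$\rho(s)=(1+s)^\beta$.

Every infinite $G$-space carries transient walks, provided the tail of $\mu$ is
heavy enough. A.~Erschler \cite{Ers} introduced an invariant that records how
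heavy it has to be.

\begin{defin}[Critical constant for recurrence]
The constant $c_{rt}(G,X)$ is the supremum of all $\beta\ge0$ such that some
symmetric probability measure on $G$ with finite moment of order $\beta$
induces a walk on $X$ for which $o$ is transient.
\end{defin}

For instance, $c_{rt}(\mathbb Z,\mathbb Z)=1$ and
$c_{rt}(\mathbb Z^2,\mathbb Z^2)=2$. The general picture is as follows.

\begin{theo}[\cite{Ers}]\label{th-Ers}
Every infinite $G$-space satisfies $c_{rt}(G,X)\ge 1/2$. If $X$ is an infinite
quotient group of $G$, then $c_{rt}(G,X)\ge1$. There are infinite $G$-spaces
with $c_{rt}(G,X)<1$.
\end{theo}

The interest of this invariant comes largely from its use in estimating the
growth of groups. For the first Grigorchuk group acting on the orbit of the ray
$1^\infty$, Erschler and Zheng \cite{EZ} showed that it equals
$\alpha_0\approx0.7674$, the growth exponent of that group.
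Theorem \ref{th-Ers} leaves open whether the value $1/2$ can be attained or
approached, and we know of no later improvement of this bound. Our main result
gives a negative answer.

\begin{theo}\label{th-main}
For every finitely generated group $G$ and every infinite $G$-space $X$,
$$c_{rt}(G,X)\ge 2/3.$$
More precisely, if
\begin{equation}\label{test}
\int_1^\infty \sqrt{\frac{\rho(s)}{s^{2/3}}}\;\frac{ds}{s}<\infty,
\end{equation}
then there is a symmetric probability measure on $G$, with generating support
and finite $\rho$-moment, which induces a transient walk on $X$.
\end{theo}

Condition (\ref{test}) holds, for example, if
$\rho(s)=s^{2/3}(\log s)^{-2-\epsilon}$ for large $s$, with $\epsilon>0$. The
measure in Theorem \ref{th-main} depends on $X$. The next statement shows that
it has to, and identifies the problem for which $1/2$ is the sharp answer.

\begin{theo}\label{th-univ}
If $0<\beta<1/2$, every finitely generated group $G$ carries a symmetric
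probability measure with finite moment of order $\beta$ which is transient on
all infinite $G$-spaces. If $\beta>1/2$, there is a finitely generated group
which carries no such measure.
\end{theo}

Behind Theorem \ref{th-main} is a deterministic statement about moving finite
sets with short words. The same method applies to inverted orbits, which were
introduced by Bartholdi and Erschler \cite{BE} to compute the growth of
permutational wreath products. The inverted orbit of a word $w=s_1\cdots s_m$
in the alphabet $S$ is
$$O(w)=\{o,\ s_1o,\ s_1s_2o,\ \dots,\ s_1\cdots s_mo\}.$$
Let $\Delta(n)$ be the maximum of $|O(w)|$ over words of length at most $n$.

\begin{theo}\label{th-comb}
Let $X$ be an infinite $G$-space.
\begin{enumerate}
\item For all finite $A,A'\subset X$ and all $r>0$, there is $g\in B(r)$ such that
$$|gA\cap A'|\le 7\,|S|^{1/3}\,|A|\,|A'|\;r^{-2/3}.$$
\item For all $n\ge1$, we have $\Delta(n)\ge n^{2/3}/(11\,|S|^{1/3})$.
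\end{enumerate}
\end{theo}

The first part is a quantitative form of P.~M.~Neumann's separation lemma
\cite{Neu}. A random word gives both statements with the exponent $1/2$ in
place of $2/3$. See \cite{GMT} for this argument in the related problem of
covering balls by cosets, and \cite{AV} for inverted orbits of random words.

\begin{rem}
We do not determine the infimum of $c_{rt}(G,X)$ over all infinite $G$-spaces.
By Theorem \ref{th-main} and \cite{EZ}, it lies in $[2/3,\alpha_0]$.
\end{rem}

It is instructive to consider the case when the Schreier graph of $X$ is a
half-line, as it is for the Grigorchuk group. A single point can be moved a
distance $d$ by a word of length $d$. Transience, however, requires elements
that move a positive proportion of an interval of length $d$ by about $d$ at
the same time. A random word needs length $d^2$ to do this.
Theorem \ref{th-comb} says that length $O(d^{3/2})$ is enough, whatever the
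labeling of the edges. To find such a word, we put independent random weights
on $X$ and maximize the weight of $gA$ minus a multiple of $|g|$.

Section 2 collects basic facts on Dirichlet forms and derives the bound $1/2$
by subordination. Section 3 shows that measures chosen independently of the
action cannot do better. Section 4 contains the smoothing inequality on which
the paper rests, and the proof of Theorem \ref{th-comb}. Section 5 proves
Theorem \ref{th-gen}, a criterion in terms of the spectral profile of $X$ which
includes Theorem \ref{th-main}.

\section{The bound provided by subordination}

From now on, $X$ is an infinite $G$-space. Functions on $X$ are real valued,
norms are taken with respect to counting measure, and $(gf)(x)=f(g^{-1}x)$.
The Dirichlet form of a symmetric probability measure $\mu$ is
$$\DF_\mu(f)=\frac12\sum_{g\in G}\mu(g)\|gf-f\|_2^2 .$$
We use the Dirichlet principle (see, e.g., \cite[Section 2]{Woe}): the point
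$o$ is transient for $P_\mu$ if and only if
\begin{equation}\label{Dir}
\inf\{\DF_\mu(f): f \mbox{ finitely supported},\ f(o)=1\}>0 .
\end{equation}

Let $\uu$ be the uniform probability measure on $S$. The spectral profile of
$X$ is
$$\Lambda(v)=\inf\{\DF_\uu(f)/\|f\|_2^2: 1\le|\mathrm{supp}\,f|\le v\},
\qquad v\ge1.$$
The following standard inequalities express the fact that the Schreier graph
is infinite and connected.

\begin{lem}\label{lem-path}
For every finitely supported $h\ge0$ and every $v\ge1$,
$$\|h\|_\infty^3\le16\,|S|\,\|h\|_1\,\DF_\uu(h),\qquad
\Lambda(v)\ge\frac1{2|S|v^2}.$$
\end{lem}

\begin{proof}
If $x_0,\dots,x_m$ is a path without repeated vertices in the Schreier graph,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{path}
|f(x_0)-f(x_m)|^2\le m\sum_{s\in S}\|sf-f\|_2^2=2m|S|\,\DF_\uu(f).
\end{equation}
Let $h(x_0)=M=\|h\|_\infty>0$. A shortest path from $x_0$ to the complement of
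$\{h>M/2\}$ has length $m\le|\{h>M/2\}|\le2\|h\|_1/M$. This gives the first
inequality. If $f$ is supported on at most $v$ points, take a shortest path from
a maximum point of $|f|$ to a zero of $f$. Then
$\|f\|_2^2\le v\|f\|_\infty^2\le2v^2|S|\DF_\uu(f)$.
\end{proof}

The first half of Theorem \ref{th-univ} is a form of Erschler's bound. We
include a short proof by discrete subordination, in the sense of \cite{BSC}.

\begin{pro}\label{pro-sub}
Let $0<\beta<\alpha<1/2$ and $\phi=\frac12(\delta_e+\uu)$. Define $c_n$ by
$1-(1-z)^\alpha=\sum_{n\ge1}c_nz^n$. The probability measure
$\phi_\alpha=\sum_n c_n\phi^{(n)}$, where $\phi^{(n)}$ is the $n$-th convolution
power of $\phi$, has finite moment of order $\beta$ and is transient on every
infinite $G$-space.
\end{pro}

\begin{proof}
We have $0\le c_n\le Cn^{-1-\alpha}$, and $\phi^{(n)}$ is supported on $B(n)$.
This gives the moment condition. Write $(1-z)^{-\alpha}=\sum_n b_nz^n$, so that
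$0\le b_n\le C(1+n)^{\alpha-1}$. Expanding power series with non-negative
coefficients, we find
$$\sum_{m\ge0}P_{\phi_\alpha}^m(o,o)=\sum_{n\ge0}b_nP_\phi^n(o,o).$$
The right-hand side is finite because $P_\phi^n(o,o)\le C(1+n)^{-1/2}$ on every
infinite connected graph of bounded degree \cite[Section 14]{Woe}.
\end{proof}

\section{Measures chosen independently of the action}

This section proves the second half of Theorem \ref{th-univ} and is not used
later. The actions below are those of the Grigorchuk groups \cite{Gri} and of
the spinal groups of Bartholdi and \v{S}uni\'c \cite{BS}, written in
coordinates on the half-line. The proof is an averaged version of Grigorchuk's
length reduction argument.

Fix $k\ge2$. Let $V=(\mathbb Z/2\mathbb Z)^k$ and let
$\Gamma_k=\langle a\mid a^2\rangle*V$, generated by $a$ and $V\setminus\{0\}$.
Let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of non-zero linear forms on
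$V$, whose values we identify with $0$ and $1$. For $m\ge1$, the \emph{level} of
the edge $\{m-1,m\}$ is the largest $j$ such that $2^j$ divides $m$. Let
$\Gamma_k$ act on $\{0,1,2,\dots\}$ as follows:
\begin{itemize}
\item $a$ exchanges the endpoints of every edge of level $0$;
\item $v\in V$ exchanges the endpoints of every edge of level $j\ge1$ with
$\omega_j(v)=1$, and fixes all other points.
\end{itemize}
Edges of positive level are pairwise disjoint, so this defines an action. It is
transitive because no $\omega_j$ is zero. Call this space $X_\omega$, with base
point $0$.

\begin{theo}\label{th-rec}
Assume that $\log2/\log(4-2^{2-k})<\beta\le1$. Let $\mu$ be a symmetric
probability measure on $\Gamma_k$ with finite moment of order $\beta$. If the
$\omega_j$ are independent and uniform among non-zero linear forms, then almost
surely the point $0$ is recurrent for the walk induced by $\mu$ on $X_\omega$.
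\end{theo}

\begin{proof}
Set $p=2^{k-1}/(2^k-1)>1/2$. Then $\E\,\omega_j(v)\le p$ for all $v\in V$, and
the hypothesis on $\beta$ gives $2^{1-\beta}p^\beta<1$.

Let $T(x)=\lfloor x/2\rfloor$. Let $\tau(x)=1$ if $x\equiv1,2\pmod4$, and
$\tau(x)=0$ otherwise. The generator $a$ preserves $T$ and changes $\tau$.
An element $v\in V$ preserves $\tau$ and satisfies
$$T(vx)=\begin{cases}a^{\omega_1(v)}\,T(x)&\mbox{if }\tau(x)=1,\\
v\,T(x)&\mbox{if }\tau(x)=0,\end{cases}$$
where the action on the right is that of the shifted sequence
$(\omega_2,\omega_3,\dots)$.

Consider a word $w=v_Na\cdots av_1av_0$ with $v_i\in V$, where $v_i=0$ is
allowed, and let $N(w)=N$ be the number of its letters $a$. For $t\in\{0,1\}$,
form a new word $w_t$ as follows. Delete the letters $a$, and replace $v_i$ by
$a^{\omega_1(v_i)}$ whenever $t+i$ is odd. Then restore the form above by
multiplying adjacent elements of $V$ and inserting zeros where needed. By
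construction, $T(wx)=w_{\tau(x)}T(x)$. For each $t$, exactly one $i\in\{0,1\}$
makes $t+i$ odd. Hence
$$(N(w_0)-1)_++(N(w_1)-1)_+\le\sum_{i=2}^N\omega_1(v_i),$$
and the right-hand side has expectation at most $p\,(N(w)-1)_+$.

Let $w$ represent $g\in\Gamma_k$, with $N(w)\le|g|$. Repeating the construction
$j$ times produces words $w_{\mathbf t}$, $\mathbf t\in\{0,1\}^j$, which depend
only on $\omega_1,\dots,\omega_j$. By successive conditioning,
$$\E\sum_{\mathbf t\in\{0,1\}^j}(N(w_{\mathbf t})-1)_+\le p^j|g|.$$
Moreover, $T^j(gx)=w_{\mathbf t(x)}T^j(x)$, where
$\mathbf t(x)=(\tau(x),\dots,\tau(T^{j-1}x))$ and the action on the right is
that of the $j$ times shifted sequence. The map $x\mapsto\mathbf t(x)$ is a
bijection from each fiber of $T^j$ onto $\{0,1\}^j$. If
$N(w_{\mathbf t(x)})\le1$, that word has at most three letters, so
$|T^j(gx)-T^j(x)|\le3$ and $|gx-x|<2^{j+2}$. Therefore
\begin{equation}\label{disp}
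\E\,\big|\{x<2^J:|gx-x|\ge2^{j+2}\}\big|\le2^{J-j}p^j|g|,\qquad0\le j\le J.
\end{equation}

Now take $f_J(x)=(1-2^{-J}x)_+$. With $d=|gx-x|$, we have
$$|f_J(gx)-f_J(x)|^2\le\min\{1,4^{-J}d^2\}\le
4^{-J}\Big(16+64\sum_{j=0}^J4^j\mathbf 1_{\{d\ge2^{j+2}\}}\Big).$$
The left-hand side vanishes unless $x<2^J$ or $gx<2^J$. Applying (\ref{disp})
to $g$ and to $g^{-1}$, and using $2p\ge1$, we obtain
$\E\|gf_J-f_J\|_2^2\le160(J+1)p^J|g|$. We also have
$\|gf_J-f_J\|_2^2\le2^{J+1}$. Together, these bounds give
$$\E\,\DF_\mu(f_J)\le80\,(J+1)\,(2^{1-\beta}p^\beta)^J\sum_g|g|^\beta\mu(g).$$
This tends to $0$. Thus $\inf_J\DF_\mu(f_J)=0$ almost surely, and (\ref{Dir})
fails.
\end{proof}

Since $\log2/\log(4-2^{2-k})$ tends to $1/2$ as $k\to\infty$,
Proposition \ref{pro-sub} and Theorem \ref{th-rec} prove Theorem \ref{th-univ}.

\section{A smoothing inequality}

We return to an arbitrary infinite $G$-space $X$. The next lemma turns an almost
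invariant convex function on the cube $[-1,1]^X$ into an almost invariant vector
of $\ell^2(X)$, by averaging its gradient.

Its ingredients are familiar in other settings. Stabilizing a maximizer by a
random linear perturbation is the ``follow the perturbed leader'' method
\cite{KV}. The average gradient is a variant of the Steiner point, which
Bartholdi \cite{Bar} used to produce almost invariant vectors. Comparing a
bounded difference of energies with its linear response to a random field is
the mechanism of Aizenman and Wehr \cite{AW}.

\begin{lem}\label{lem-grad}
Let $f_1,\dots,f_N$ be finitely supported functions on $X$, let
$c_1,\dots,c_N$ be real numbers, and set
$$F(\xi)=\max_{1\le i\le N}\big(\langle\xi,f_i\rangle+c_i\big),
\qquad\xi\in[-1,1]^X.$$
There is a convex combination $h$ of $f_1,\dots,f_N$ such that, for all
$g\in G$,
$$\|gh-h\|_2\le\pi\sup_{\xi\in[-1,1]^X}|F(g\xi)-F(\xi)|.$$
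\end{lem}

\begin{proof}
Let $(\xi_x)_{x\in X}$ be independent random variables with density
$q(t)=\cos^2(\pi t/2)$ on $[-1,1]$, and set
$$\eta_x=-q'(\xi_x)/q(\xi_x)=\pi\tan(\pi\xi_x/2).$$
The $\eta_x$ are independent and centered, and
$\E\eta_x^2=\pi^2\int_{-1}^1\sin^2(\pi t/2)\,dt=\pi^2$. Hence
$(\eta_x/\pi)_{x\in X}$ is an orthonormal system.

Let $I=I(\xi)$ be the smallest index that achieves the maximum, and let
$h=\E f_I$. The function $F$ is Lipschitz and depends on finitely many
coordinates. At an interior point $\xi$ where it is differentiable, the
non-negative function $F-\langle\cdot,f_{I(\xi)}\rangle-c_{I(\xi)}$ vanishes, so
its gradient vanishes too. Thus $\partial_xF(\xi)=f_I(x)$ almost surely. Since
$q(\pm1)=0$, integration by parts in the variable $\xi_x$ gives
$$\E[F(\xi)\eta_x]=\E[\partial_xF(\xi)]=h(x),\qquad x\in X.$$
The field $g^{-1}\xi$ has the same law as $\xi$, and its coordinate at $g^{-1}x$
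is $\xi_x$. Therefore $\E[F(g^{-1}\xi)\eta_x]=h(g^{-1}x)$. With
$Z=F(g^{-1}\xi)-F(\xi)$, Bessel's inequality yields
$$\|gh-h\|_2^2=\sum_{x\in X}\big(\E[Z\eta_x]\big)^2\le\pi^2\,\E Z^2 .$$
Finally, $|Z|$ is bounded by the supremum in the statement.
\end{proof}

\begin{theo}\label{th-smooth}
Let $f$ be a finitely supported function on $X$ and let $r>0$. There is a
probability measure $\nu$ on $B(r)$ such that $h=\sum_\gamma\nu(\gamma)\,\gamma f$
satisfies
$$\forall\,g\in G,\qquad\|gh-h\|_2\le\frac{2\pi|g|}{r}\,\|f\|_1 .$$
In particular, $\DF_\uu(h)\le2\pi^2\|f\|_1^2/r^2$.
\end{theo}

\begin{proof}
We may assume that $f\ne0$. Set $\kappa=2\|f\|_1/r$ and
$$F(\xi)=\sup_{\gamma\in G}\big(\langle\xi,\gamma f\rangle-\kappa|\gamma|\big),
\qquad\xi\in[-1,1]^X.$$
The term $\gamma=e$ is at least $-\|f\|_1$, and every term with $|\gamma|>r$ is
smaller than $-\|f\|_1$. So $F$ is also the maximum over the finite set $B(r)$.
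On the other hand, a change of variable in the supremum over $G$ gives
$$F(g\xi)=\sup_{\gamma\in G}\big(\langle\xi,\gamma f\rangle-\kappa|g\gamma|\big).$$
Hence $|F(g\xi)-F(\xi)|\le\kappa|g|$, and Lemma \ref{lem-grad} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-comb}]
For the first part, apply Theorem \ref{th-smooth} to $f=\mathbf 1_A$. Then
$h\ge0$ and $\|h\|_1=|A|$, so Lemma \ref{lem-path} gives
$$\|h\|_\infty^3\le32\pi^2|S|\,|A|^3r^{-2}\le7^3|S|\,|A|^3r^{-2}.$$
The claim follows because
$\sum_\gamma\nu(\gamma)|\gamma A\cap A'|=\sum_{x\in A'}h(x)\le|A'|\,\|h\|_\infty$.

For the second part, fix $n$ and set $D=\Delta(n)$ and $\kappa=4D/n$. Let
$\ell(w)$ be the length of the word $w$, and define
$$F(\xi)=\sup_w\Big(\sum_{x\in O(w)}(1+\xi_x)-\kappa\,\ell(w)\Big),
\qquad\xi\in[-1,1]^X.$$
Since $O(ww')=O(w)\cup wO(w')$, cutting $w$ into pieces of length at most $n$
shows that $|O(w)|\le D(1+\ell(w)/n)$. The term indexed by $w$ is thus at most
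$2D(1-\ell(w)/n)$. The empty word gives a non-negative term, so $F$ is the
maximum over words of length at most $n$.

For $s\in S$ we have $O(sw)\supset sO(w)$, and the weights $1+\xi_x$ are
non-negative. Hence $F(s\xi)\ge F(\xi)-\kappa$. As $S$ is symmetric, it follows
that $|F(s\xi)-F(\xi)|\le\kappa$. Lemma \ref{lem-grad} provides a convex
combination $h$ of the functions $\mathbf 1_{O(w)}$, $\ell(w)\le n$, with
$\DF_\uu(h)\le\pi^2\kappa^2/2$. Every inverted orbit contains $o$, so $h(o)=1$.
Also $\|h\|_1\le D$. By Lemma \ref{lem-path},
$$1\le128\pi^2|S|\,D^3n^{-2}\le11^3|S|\,D^3n^{-2}.\qedhere$$
\end{proof}

\begin{exa}
By Theorem \ref{th-comb}, a set $A$ of size $d$ satisfies $|gA\cap A|\le d/2$
for some $g$ with $|g|\le|S|^{1/2}(14d)^{3/2}$. This has the right order when
$|S|$ is comparable to $d$. Take $X=\{1,2,\dots\}$ and $A=\{1,\dots,d\}$. Let
$S$ consist of the transpositions $(i,i+1)$ with $i<2d$, together with the two
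products of the transpositions $(i,i+1)$ over all $i\ge2d$ of a given parity.
Each generator changes $\sum_{x\in gA}\min\{x,2d\}$ by at most $1$. If
$|gA\setminus A|=m$, this sum exceeds its value at $g=e$ by at least $m^2$. So
$|gA\cap A|\le d/2$ forces $|g|\ge d^2/4$.
\end{exa}

We will need a version of Theorem \ref{th-comb}(1) that takes the geometry of
$X$ into account. Set
\begin{equation}\label{def-R}
R(v)=8\pi\sqrt{v/\Lambda(8v)},\qquad v\ge1.
\end{equation}

\begin{cor}\label{cor-sep}
If $|A|=v\ge1$ and $|A'|\le2v$, there is $g\in B(R(v))$ such that
$|gA\cap A'|\le v/2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{th-smooth} with $f=\mathbf 1_A$ and $r=R(v)$, and set
$h_1=(h-\frac18)_+$. The support of $h_1$ has at most $8v$ points, and
$\DF_\uu(h_1)\le\DF_\uu(h)$. Therefore
$$\|h_1\|_2^2\le\frac{2\pi^2v^2}{r^2\Lambda(8v)}=\frac v{32}.$$
It follows that
$$\sum_\gamma\nu(\gamma)|\gamma A\cap A'|=\sum_{x\in A'}h(x)
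\le\frac{2v}8+\sqrt{2v}\,\|h_1\|_2\le\frac v2.\qedhere$$
\end{proof}

\section{Transience under moment conditions}

We now prove the general criterion. For each function $f$,
Corollary \ref{cor-sep} supplies short elements that move the level sets of $f$.
A convexity argument then replaces these elements, which depend on $f$, by one
measure that works for all $f$.

\begin{theo}\label{th-gen}
Let $X$ be an infinite $G$-space and let $R$ be given by (\ref{def-R}). Let
$\rho:[0,\infty)\to[1,\infty)$ be non-decreasing, and assume that
$$K=\sum_{k\ge0}\sqrt{2^{-k}\rho(R(2^k))}<\infty .$$
Then there is a symmetric probability measure on $G$, with generating support
and finite $\rho$-moment, which induces a transient walk on $X$.
\end{theo}

\begin{proof}
Set
$$B_k=B(R(2^k)),\qquad a_k=\sqrt{2^{-k}\rho(R(2^k))},\qquad w_k=2^{-k}/a_k .$$
Then $\sum_kw_k\,\rho(R(2^k))=K$, and so $W=\sum_kw_k\le K$.

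We first show that every finitely supported $f\ge0$ satisfies
\begin{equation}\label{Sob}
\|f\|_\infty^2\le2K\sum_{k\ge0}w_k\max_{g\in B_k}\|gf-f\|_2^2 .
\end{equation}
Enumerate $X=\{x_1,x_2,\dots\}$ so that $f(x_n)$ is non-increasing. Put
$$A_k=\{x_1,\dots,x_{2^k}\},\qquad d_k=f(x_{2^k})-f(x_{2^{k+1}}).$$
By Corollary \ref{cor-sep}, some $g\in B_k$ sends at least $2^{k-1}$ points of
$A_k$ outside $A_{k+1}$. Each such point $x$ satisfies $f(x)-f(gx)\ge d_k$.
Hence
$$2^{k-1}d_k^2\le\max_{g\in B_k}\|gf-f\|_2^2 .$$
Since $\|f\|_\infty=\sum_kd_k$, the Cauchy--Schwarz inequality gives
$\|f\|_\infty^2\le K\sum_kd_k^2/a_k$, and (\ref{Sob}) follows.

Next, let $\mathcal M$ be the set of sequences $\nu=(\nu_k)_{k\ge0}$ in which
$\nu_k$ is a probability measure on the finite set $B_k$. It is convex, and
compact in the product topology. For finitely supported $f$, set
$$Q(\nu,f)=\sum_{k\ge0}w_k\sum_{g\in B_k}\nu_k(g)\|gf-f\|_2^2 .$$
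This is affine in $\nu$. It is also continuous in $\nu$, because $W<\infty$ and
$\|gf-f\|_2\le2\|f\|_2$. We claim that some $\nu\in\mathcal M$ satisfies
\begin{equation}\label{claim}
Q(\nu,f)\ge\frac1{2K}\quad\mbox{for all finitely supported $f$ with }f(o)=1 .
\end{equation}

By compactness, it is enough to treat finitely many such functions
$f_1,\dots,f_n$. Suppose that no $\nu$ works for all of them. Then the compact
convex set $\{(Q(\nu,f_i))_{i\le n}:\nu\in\mathcal M\}$ is disjoint from the
orthant $[1/(2K),\infty)^n$. A linear form that strictly separates the two sets,
and is larger on the orthant, has non-negative coefficients. So there are
$\lambda_i\ge0$ with $\sum_i\lambda_i=1$ such that
$$\max_{\nu\in\mathcal M}\sum_i\lambda_iQ(\nu,f_i)<\frac1{2K}.$$
Let $f=(\sum_i\lambda_if_i^2)^{1/2}$. Then $f(o)=1$, and the triangle inequality
in $\mathbb R^n$ gives $\|gf-f\|_2^2\le\sum_i\lambda_i\|gf_i-f_i\|_2^2$ for all
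$g$. Consequently,
$$\sum_{k\ge0}w_k\max_{g\in B_k}\|gf-f\|_2^2=\max_{\nu\in\mathcal M}Q(\nu,f)
<\frac1{2K}.$$
This contradicts (\ref{Sob}) and proves the claim.

Finally, take $\nu$ as in (\ref{claim}), write $\check\nu_k(g)=\nu_k(g^{-1})$,
and set
$$\mu=\frac12\uu+\frac1{4W}\sum_{k\ge0}w_k(\nu_k+\check\nu_k).$$
This is a symmetric probability measure whose support contains $S$. Its
$\rho$-moment is at most $\rho(1)/2+K/(2W)$. Since
$\|g^{-1}f-f\|_2=\|gf-f\|_2$, every finitely supported $f$ with $f(o)=1$
satisfies
$$\DF_\mu(f)\ge\frac{Q(\nu,f)}{4W}\ge\frac1{8KW}.$$
By (\ref{Dir}), the point $o$ is transient. The walk is irreducible, so it is
transient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By Lemma \ref{lem-path}, we have $R(2^k)\le r_k:=300\,|S|^{1/2}2^{3k/2}$. Since
$\rho$ is non-decreasing, there is a constant $C$, depending only on $|S|$, such
that
$$\sqrt{2^{-k}\rho(R(2^k))}\le
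C\int_{r_k}^{r_{k+1}}\sqrt{\frac{\rho(s)}{s^{2/3}}}\;\frac{ds}s .$$
Thus (\ref{test}) implies the hypothesis of Theorem \ref{th-gen}. Taking
$\rho(s)=(1+s)^\beta$ with $\beta<2/3$ gives $c_{rt}(G,X)\ge2/3$.
\end{proof}

\begin{exa}
Assume that $\Lambda(v)\ge cv^{-2/D}$ for some $c>0$ and $D\in[1,2)$. Then
$R(v)\le Cv^{(D+2)/(2D)}$, and Theorem \ref{th-gen} gives
$$c_{rt}(G,X)\ge\frac{2D}{D+2}.$$
This is strictly larger than the value $D/2$ that the argument of
Proposition \ref{pro-sub} yields from a return probability of order $n^{-D/2}$.
\end{exa}

We close with a consequence for permutational wreath products. It follows from
Theorem \ref{th-main} by the usual argument of stabilization of lamps; see
\cite{BE2}.

\begin{cor}
Let $X$ be an infinite $G$-space and let $0<\beta<2/3$. The group
$(\bigoplus_X\mathbb Z/2\mathbb Z)\rtimes G$ carries a symmetric probability
measure, with generating support and finite moment of order $\beta$, which
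admits non-constant bounded harmonic functions.
\end{cor}

\begin{proof}
Let $\mu$ be given by Theorem \ref{th-main}. Consider the right random walk
$(\zeta_n,g_n)$ whose increment is $(\delta_o,e)$ with probability $1/2$ and
$(0,g)$ with probability $\mu(g)/2$. The lamp $\zeta_n(o)$ can change only at
times when $g_no=o$. By transience, $\sum_n\mathbf P(g_no=o)<\infty$ for every
starting point, so $\zeta_n(o)$ is almost surely eventually constant. The
probability that its final value is $1$ is a bounded harmonic function $H$ of
the starting point. Switching the initial lamp at $o$ changes $H$ into $1-H$, so
a constant $H$ would equal $1/2$. This is impossible, since $H(\zeta_n,g_n)$
tends to $0$ or $1$ almost surely.
\end{proof}

\end{document}
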